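# The Stationary Solution of the Dynamical Cavity Equations on Partially Asymmetric Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the dynamical cavity equations for parallel Glauber dynamics in the limit of long times, on graphs where a finite fraction of the edges is symmetric.

Suppose that every spin has $D$ inputs, of which at most $D/500$ are symmetric. From a random initial state the equations then converge exponentially fast to a stationary solution, given by an absolutely convergent series. This holds at every temperature, including zero, and for every choice of the signs of the couplings. Correlations decay exponentially, so that no spin glass order develops.

The same expansion gives an exact equation for the ferromagnetic instability line.

For Poissonian graphs of any mean connectivity, with a small fraction of symmetric edges, we prove convergence at every positive temperature away from the critical line. This includes the ferromagnetic phase with bond disorder.

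## 1. Introduction

Neural and regulatory networks contain both one-way and mutual interactions. Their dynamics violates detailed balance, and their stationary state is in general unknown.

Neri and Bollé [1] derived cavity equations for the paths of Ising spins on such graphs, see also [2, 3, 4]. These equations are exact on a tree, but their cost grows exponentially with time. On fully asymmetric graphs they give a closed recursion for the stationary marginals, as in [5]. With symmetric edges, [1] obtains a stationary state by neglecting correlations in time. This one-time approximation predicts that asymmetry destroys the spin glass phase. Similar conclusions had been reached for fully connected models [6, 7].

Later work improved the approximation with Markov closures [8] and matrix products [9]. The method of [10] addresses the stationary state directly, but assumes that the long-time limit exists and assesses its error numerically. Rigorous equations for finite times are given in [11]. Long-time results exist for reversible diffusions on trees [12, 13] and for non-reciprocal spherical models [14]. For Ising spins with $D$ inputs, Dobrushin's criterion [15] gives convergence at temperatures of order $D$. We know of no proof of convergence on partially asymmetric lattices that reaches the spin glass scale $T\sim\sqrt D$ and continues down to $T=0$.

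In this work we give such a proof. Its small parameter is the fraction of symmetric edges, with a bound independent of the degree and the temperature. The symmetric edges may percolate. As in [1], the size of the graph is sent to infinity before the time, so we work on the limiting tree.

The tools are the Fourier expansion of Boolean functions [16], the comparison of diagrams with walks [17], the splitting of Eulerian graphs [18], a renewal argument as in the lace expansion [19], and second-order metrics as in the contraction method [20]. The new observation behind the expansion is that a trail can reverse its direction on the tree only along a symmetric edge.

Section 2 defines the expansion and section 3 proves its convergence. We obtain the stationary solution in section 4 and the ferromagnetic instability in section 5. Section 6 treats Poissonian graphs, and section 7 concludes.

## 2. Dynamics on a Given Tree

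### 2.1 Definitions

We consider a directed graph whose underlying undirected graph is a tree. Site $i$ has a finite set of inputs $\partial^{\rm in}_i$, of size $k_i$. The set $\partial_i^{\rm sym}$ contains those inputs of $i$ that also have $i$ as an input. An edge that is not symmetric is called directed.

The couplings are $J_{ji}=\pm1$. Given the configuration at time $s-1$, the spins at time $s$ are independent, with means
$$
f_i(\boldsymbol\sigma(s-1))=\tanh\Big(\beta\sum_{j\in\partial_i^{\rm in}}J_{ji}\sigma_j(s-1)\Big). \tag{1}
$$
We allow $0\le\beta=1/T\le\infty$. At $\beta=\infty$ a zero field gives a fair coin. The initial spins are independent, with law $p_0$ and mean $m_0$.

The dynamical cavity equations of [1] read
$$
P^{(\ell)}_i(\sigma^{0..t}|y)=p_0(\sigma(0))\sum_{\{\sigma_j\}}\ \prod_{j\in\partial^{\rm in}_i\setminus\ell}P^{(i)}_j(\sigma_j^{0..t-1}|\sigma)\prod_{s=1}^t\frac{1+\sigma(s)f_i(\boldsymbol\sigma(s-1))}{2}, \tag{2}
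$$
where the spin $\ell$ is clamped to the path $y$. Their solution is the law of the path of $i$ under this clamping. If $\ell$ is not an input of $i$, the message is just the marginal $P_i$.

In sections 2 to 4 we take $m_0=0$ and assume that every site satisfies
$$
k_i\neq1,\qquad \sum_{j\in\partial_i^{\rm sym}}\frac1{\min(k_i,k_j)}\le\epsilon_0\equiv\frac1{500}. \tag{3}
$$
The Bethe lattice of [1] has $D\geq2$ inputs per site, $C$ of them symmetric. For this lattice (3) means $\epsilon\equiv C/D\le1/500$. Condition (3) also holds for any degree distribution with minimal indegree $k_{\min}\geq2$ and $k^{\rm sym}\le k_{\min}/500$, including scale-free ones.

### 2.2 Expansion in Diagrams

The function $f_i$ is odd, and symmetric in the variables $J_{ji}\sigma_j$. Hence
$$
f_i=\sum_{A\subset\partial_i^{\rm in},\ |A|\ {\rm odd}}\phi_i(|A|)\prod_{j\in A}J_{ji}\sigma_j. \tag{4}
$$
Appendix A shows that, for all $\beta$ and $p\ge0$,
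$$
|\phi_i(2p+1)|\le(2p)!!\;\kappa^p\Big(\frac{3}{4k_i}\Big)^{p+1/2},\qquad \kappa=\frac{4e}3, \tag{5}
$$
where $(2p)!!=2^pp!$.

A *point* is a pair $(v,s)$ of a site and a time $s\in\mathbb Z$. A *call* is an arrow $(v,s)\to(u,s-1)$ with $u\in\partial_v^{\rm in}$. We fix a root $i$ and a finite set of times $S$. The points $(i,s)$ with $s\in S$ are the *sources*.

For a finite set $\Gamma$ of calls, let $d(x)$ be the number of calls arriving at the point $x$, plus one if $x$ is a source. The set $\Gamma$ is a *diagram* if

- every point with $d(x)$ odd makes an odd number of calls (these points are *active*);
- every point with $d(x)$ even makes no call.

Let $n(\Gamma)$ be the number of active points. An active point $(v,s)$ that calls the set $A$ contributes the factor $\phi_v(|A|)\prod_{u\in A}J_{uv}$. The weight $w(\Gamma)$ is the product of these factors.

Write $\sigma_i^S=\prod_{s\in S}\sigma_i(s)$. For $S\subset\{0,1,\dots\}$ we have the finite sum
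$$
\langle\sigma_i^S\rangle=\sum_{\Gamma:\ \text{no active point at a time}\ \le0}w(\Gamma). \tag{6}
$$
To derive (6), replace the latest spins in the product by their conditional means, expand with (4), and cancel repeated spins using $\sigma^2=1$. Repeat this down to time zero, where any remaining spin averages to zero.

Every point of a diagram is reached from a source by a chain of calls. Such a chain contains one active point for each time step that it descends.

## 3. Convergence of the Expansion

In this section we prove that, with $z=1.01$,
$$
\sum_\Gamma|w(\Gamma)|\,z^{n(\Gamma)}\le5^{-|S|}. \tag{7}
$$
The sum runs over all diagrams with sources $S$, without restriction on the times.

### 3.1 Branching Points

The *children* of a site are its inputs farther from the root. A call is *outward* if it goes to a child and *inward* otherwise. A site can only be reached through an outward call, so inward calls always use symmetric edges.

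Let $U$ be the number of inward calls. If the active point $x$ makes $2p_x+1$ calls, put $P=\sum_xp_x$. Since $\sum_xd(x)=|\Gamma|+|S|$ and $|\Gamma|=n+2P$,
$$
\sum_x\lfloor d(x)/2\rfloor=P+|S|/2.
$$
At most one unit of $d(x)$ comes from an outward call or from being a source. Thus $\lfloor d(x)/2\rfloor$ is at most the number of inward calls arriving at $x$, and
$$
P\le U-|S|/2. \tag{8}
$$

Give a call made by site $v$ the weight $a_v=z\sqrt{3/(4k_v)}$ if it is outward, and $b_v=\kappa a_v$ if it is inward. From (5), (8) and $n\le|\Gamma|$ we get
$$
|w(\Gamma)|z^{n(\Gamma)}\le\kappa^{-|S|/2}\prod_{x\ \rm active}(2p_x)!!\ \prod_{\rm outward}a_v\prod_{\rm inward}b_v. \tag{9}
$$

### 3.2 From Diagrams to Trails

We now ignore the direction of the arrows. A *trail* is a walk along calls that uses no call twice. We claim that $\Gamma$ can be decomposed into $|S|/2$ trails, joining the sources in pairs, in at least $\prod_x(2p_x)!!$ ways.

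Join all sources to one extra vertex. The resulting graph is connected and all its degrees are even. In particular, there are no diagrams with $|S|$ odd.

Take a point $x$ of degree $2r\geq4$ and fix one of its edges $e$. Detach $e$ and another edge $e'$ from $x$, and join them at a new vertex of degree two. By parity, each component of the graph without $x$ is attached to $x$ by an even number of edges. The operation therefore preserves connectedness, unless $e$ and $e'$ are the only two edges to one component. At least $2r-2$ choices of $e'$ are allowed.

Repeating the operation gives at least $(2r-2)!!$ ways of pairing the edges at $x$. When all points have been treated, the graph is still connected, and only the extra vertex can have degree above two. It is thus a union of trails between sources. An active point has degree at least $2p_x+2$, which proves the claim.

A set of trails determines its diagram. So the double factorials in (9) disappear when we replace the sum over diagrams by a sum over sets of trails.

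### 3.3 The Sum over Trails

A trail between two sources projects onto a closed walk on the tree. An *excursion* from $v$ is a piece of trail that crosses to a child $u$ and ends at its first return to $v$. Between its two crossings it makes a sequence of excursions from $u$, which may be empty.

From a given point, a directed edge can be crossed in only one way, with weight $a_v$. A symmetric edge can be crossed in two ways, one step forward or backward in time, with total weight $a_v+b_u$.

If the sequence at $u$ is empty, the trail returns at once and must use a different call. This is impossible on a directed edge. On a symmetric edge there are two possibilities, with total weight $2a_vb_u$.

Let $Y_h$ be the supremum, over starting points, of the total weight of the excursions of depth at most $h$. We have $Y_0=0$. The nonempty sequences of such excursions have total weight at most $Y_h/(1-Y_h)$. With $\lambda=3z^2/4$, condition (3) gives
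$$
\sum_{u\ \rm child}a_v^2\le\lambda,\qquad \sum_{u\ \rm sym}a_vb_u\le\kappa\lambda\epsilon_0,\qquad \sum_{u\ \rm sym}b_u^2\le\kappa^2\lambda\epsilon_0.
$$
It follows that
$$
Y_{h+1}\le\lambda\big[1+(2\kappa+\kappa^2)\epsilon_0\big]\frac{Y_h}{1-Y_h}+2\kappa\lambda\epsilon_0. \tag{10}
$$
Here $\lambda=0.765075$ and $\kappa<3.625$. For $Y_h\le1/8$ the right-hand side is below $0.1249$. Hence $Y_h\le1/8$ for all $h$.

The trails that start at a given source and return to the root thus have total weight at most $1/7$. We sum over the trail of the latest source, then over that of the latest unused source, and so on. This bounds the left-hand side of (7) by $(7\kappa)^{-|S|/2}$. Since $7\kappa>25$, (7) is proved.

## 4. The Stationary Solution

### 4.1 Single Site Marginals

**Result 1.** *Assume (3) and $m_0=0$. For every $\beta\in[0,\infty]$ and every choice of signs, the path law of each site converges to a stationary law $P^*_i$. Its moments are the absolutely convergent series*
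$$
\langle\sigma_i^S\rangle^*=\sum_\Gamma w(\Gamma). \tag{11}
$$
*For $S\subset\{t,t+1,\dots\}$ with $t\geq 0$, and for distinct $s,s'\geq0$,*
$$
\big|\langle\sigma_i^S\rangle-\langle\sigma_i^S\rangle^*\big|\le5^{-|S|}\,1.01^{-t},\qquad
|\langle\sigma_i(s)\sigma_i(s')\rangle|\le\tfrac1{25}\,1.01^{-|s-s'|}. \tag{12}
$$

Indeed, a diagram in (11) that is missing from (6) has an active point at a time $\le0$. It therefore has $n>t$, and (7) gives the first bound. The series is invariant under time shifts, and limits of moments of probability laws are again such moments. A diagram with two sources contains a trail between them, so $n\ge|s-s'|$. This gives the second bound.

The bounds are uniform in the tree and the couplings, so they also hold for the ensemble averages of [1]. The Edwards–Anderson parameter and the remanent magnetisation vanish at all temperatures. For independent unbiased signs, a gauge transformation shows that the averaged correlations are the same for every fixed initial configuration.

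Summing (12) over $S$, the law of $L$ consecutive spins after time $t$ is within $(6/5)^L\,1.01^{-t}$ of $P_i^*$ in $\ell^1$ distance. An accuracy $\delta$ thus needs only $t=O(L+\log(1/\delta))$ steps of (2). With indegrees at most $D$, these steps cost $2^{O(Dt)}$ operations. For fixed $D$ and $L$ this is polynomial in $1/\delta$, although with a large exponent.

### 4.2 Messages along Symmetric Edges

The messages $P_i^{(\ell)}(\cdot|y)$ also converge exponentially, uniformly in $y\in\{-1,1\}^{\mathbb Z}$. Their moments are given by (6), except that a call from $i$ to $\ell$ now ends in a *sink*. A sink carries a factor $y(s)$ and makes no calls.

With $B$ sinks, the count leading to (8) gives $P\le U+(B-|S|)/2$, where $U$ excludes the calls to $\ell$. We may therefore give these calls the weight $b_i$. Since $k_i\ge500$, we have $b_i<0.142$. Joining the sinks to the extra vertex as well, we obtain trails that end at sources or at sinks.

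The trails from a given source weigh at most $1/7+8b_i/7<1$. Those from a given sink to another sink weigh at most $b_i^2/7<0.003$. If $S$ has diameter $L$, a diagram with $n$ active points has its sinks among $L+n$ specified times. These diagrams thus have total absolute weight at most
$$
1.003^{L+n}\,1.01^{-n}.
$$
Summing over $n>t$, each moment is within $O(1.003^L\,1.006^{-t})$ of the corresponding series with unrestricted times. These series are the stationary limit of (2).

### 4.3 The Bethe Lattice

From now on $J_{ij}=J_{ji}$ on symmetric edges. On the Bethe lattice we write
$$
\phi=\phi_i(1),\qquad W=D\phi^2\le3/4.
$$

We compute the correlation at lag two. Every edge of the tree is used an even number of times, and by (8) there is at least one inward call. If there are only two calls on symmetric edges, then $U=1$ and $P=0$. The two sources then follow a common path of directed edges. At its end the later one crosses a symmetric edge, returns, and meets the earlier one. Summing over the length of the path gives
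$$
\langle\sigma_i(t)\sigma_i(t+2)\rangle^*=\frac{\epsilon W}{1-(1-\epsilon)W}+O(\epsilon^2). \tag{13}
$$
For the error term, multiply each call on a symmetric edge by $(1000\epsilon)^{-1/2}$. The bound $Y_h\le1/8$ still holds. Hence, for $\epsilon\le10^{-3}$, the diagrams with at least four such calls contribute at most $(1000\epsilon)^2/25$.

The one-time approximation sets this correlation to zero. The factorisation in time that it assumes thus fails at first order in $\epsilon$.

A restriction on $C/D$ cannot be avoided. For $C=D$ odd and $T=0$, the model is gauge equivalent to majority dynamics on the regular tree. There every spin almost surely ends in a cycle of period at most two [21], and (12) fails. Our condition on $C$ is therefore optimal up to the constant $1/500$.

## 5. Bifurcation Analysis on the Bethe Lattice

We take independent signs with mean $\rho\in[0,1]$. Let $m(t)$ be the averaged magnetisation, and define
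$$
\chi(t)=\frac{\partial m(t)}{\partial m_0}\Big|_{m_0=0},\qquad x=\rho D\phi.
$$
For $C=0$ one has $\chi(t)=x^t$, which gives the transition line $x=1$ of [1].

We assume $C\ge1$ and $T\le\sqrt D$. This range contains the spin glass phase of the fully symmetric lattice. All constants in this section are absolute.

### 5.1 A Renewal Equation

The response $\chi(t)$ is a sum over diagrams with one source $(i,t)$ and one sink. The sink is the unique point at time zero with $d$ odd. We call the path of the tree from $i$ to the sink the *spine*. Spine edges are used an odd number of times and all other edges an even number of times. The average over signs therefore gives a factor $\rho$ per spine edge.

A *cut* is a directed spine edge that is used exactly once. A *piece* of duration $\tau$ is a diagram from a source $(i,t)$ to a sink at time $t-\tau$, whose last spine edge is a cut and which has no other cut.

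Let $\Pi(\tau)$ be the total averaged weight of these pieces. Let $\Pi_t(\tau)$ be the part with no active point at a time $\le0$. Beyond its first cut, a diagram is again a diagram for $\chi$ on a copy of the lattice. Hence
$$
\chi(t)=\sum_{\tau=1}^t\Pi_t(\tau)\chi(t-\tau)+R(t),\qquad\chi(0)=1, \tag{14}
$$
where $R(t)$ collects the diagrams without a cut.

The single call is the trivial piece, and these contribute $(1-\epsilon)x$ to $\Pi(1)$. We show that, for $|x|\le1.1$ and small $\epsilon$,
$$
\sum_{\text{nontrivial pieces}}|w|z^n+\sum_{t\geq1}\ \sum_{\Gamma\ {\rm in}\ R(t)}|w|z^n=O(\epsilon), \tag{15}
$$
where $w$ now denotes the averaged weight.

By Appendix A, $W\geq1/4$ and $|\phi_i(2p+1)|\le(2p)!!\,(8e)^p\phi^{2p+1}$. The count of section 3.1 gives $P\le U$. Section 3.2 therefore applies with call weights $a=z\phi$ and $b=8e\,a$, and with a single trail from the source to the sink.

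This trail consists of the last crossings of the spine edges, separated by sequences of excursions. Multiply the pair of crossings of every excursion, at all depths, by $1.2$. Divide by $1.2$ the last crossing of each directed spine edge that is not a cut. Such an edge also carries an excursion, so the weight does not decrease.

Since $C\phi^2=\epsilon W$, the analogue of (10) is
$$
Y_{h+1}\le\big(1.2z^2W+O(\epsilon)\big)\frac{Y_h}{1-Y_h}+O(\epsilon).
$$
As $1.2z^2W<0.92$, we get $Y_h=O(\epsilon)$. A directed spine step that is not a cut weighs at most $z|x|/1.2<0.93$. A symmetric spine step weighs $\rho C(a+b)=O(\epsilon)$. The sum over spines is thus a convergent geometric series. Every diagram in (15) contains an excursion or a symmetric spine step, which proves (15).

### 5.2 The Instability Line

Let $|x-1|\le10^{-3}$ and put $\gamma_t=\chi(t)/\chi(t-1)$. Pieces have $n\ge\tau$, and the diagrams in $R(t)$ have $n\ge t$. Suppose that $\gamma_s\geq0.998$ for $s<t$. Dividing (14) by $\chi(t-1)$ and using (15) gives $\gamma_t=x+O(\epsilon)$. By induction this holds for all $t$.

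The equation
$$
\gamma=\sum_{\tau\ge1}\Pi(\tau)\gamma^{1-\tau}
$$
has a unique solution in $[0.998,1.002]$, because its right-hand side equals $x+O(\epsilon)$ and has Lipschitz constant $O(\epsilon)$ there. The pieces missing from $\Pi_t$ have $n>t$, so their contribution to $\gamma_t$ tends to zero, as does that of $R(t)$. Subtracting the two equations gives
$$
\limsup|\gamma_t-\gamma|\le O(\epsilon)\limsup|\gamma_t-\gamma|.
$$
Hence $\gamma_t\to\gamma$.

The bound (15) also holds for complex $x$, so Cauchy's estimate gives $d\gamma/dx=1+O(\epsilon)$. Thus $\gamma$ crosses $1$ exactly once in the window.

To leave the window, note that $\chi(t)=\sum_v\rho^{{\rm dist}(i,v)}\chi_v(t)$. Here $\chi_v(t)$ is the response of the pure ferromagnet to the initial spin at $v$. It is nonnegative because that dynamics is monotone. So $\chi(t)$ is nondecreasing in $\rho$.

It remains to find the first order in $\epsilon$. In the bound above, a symmetric edge used $r$ times gives a factor $\epsilon^{\lceil r/2\rceil}$. Up to $O(\epsilon^2)$ we therefore need only one symmetric edge, used once or twice.

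- If it is used once, there is no inward call and no edge is used twice. The piece is a symmetric step followed by a cut. These pieces contribute $\epsilon x\,(1-\epsilon)x$.
- If it is used twice, it lies off the spine. The root must receive the inward call, since otherwise the piece is trivial. The root is then active twice, so its directed spine edge is a cut. No other directed edge is used, since closing two lines beyond it would need a further inward call. The piece is a loop $i\to j\to i$ followed by a cut. These pieces contribute $\epsilon W(1-\epsilon)x$.

Setting $\gamma=1$, we arrive at the following.

**Result 2.** *There is an absolute constant $\epsilon_1>0$ with the following property. For $0<C/D\le\epsilon_1$ and $0\le T\le\sqrt D$, the response $\chi(t)$ decays exponentially if $\rho<\rho_c$ and grows exponentially if $\rho>\rho_c$. The threshold is the unique solution with $|x-1|\le10^{-3}$ of*
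$$
\sum_{\tau\geq1}\Pi(\tau)=1,\qquad\text{and}\qquad \rho_c=\frac{1-\epsilon W+O(\epsilon^2)}{D\phi}. \tag{16}
$$

Equation (16) replaces the bifurcation condition of the one-time approximation by an exact one. For small $\epsilon$, symmetric edges lower the bias needed for the instability.

## 6. The Poissonian Ensemble

Condition (3) excludes symmetric edges at sites of small degree, and sections 4 and 5 do not describe magnetised states. We treat both by a different argument, for $0<\beta<\infty$.

In the Poissonian ensemble of [1, 2], each site has ${\rm Poisson}(c(1-\epsilon))$ directed inputs and ${\rm Poisson}(c\epsilon)$ further symmetric neighbours. The signs are independent with mean $\rho\in[0,1]$. The averaged path law $\mu$ of the root is also the law of each directed input.

For $\epsilon=0$, the magnetisation and the two-time correlation obey closed recursions
$$
m(t+1)=F(m(t)),\qquad q(s+1,t+1)=\Phi(m(s),m(t),q(s,t))\quad(s\neq t).
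$$
We assume $F'(0)\ne1$. If $F'(0)>1$, we also assume $m_0>0$.

Appendix B shows that these recursions converge to a fixed point $(m^*,q^*)$, at which $F'<1$ and $\partial_q\Phi<1$. For $\epsilon>0$ they hold with an error $O(\epsilon)$, since the root has no symmetric neighbour with probability $e^{-c\epsilon}$. For small $\epsilon$ there are therefore $t_0$ and $\lambda_1<1$ such that, after time $t_0$, all $m(t)$ and $q(s,t)$ lie in a convex neighbourhood of the fixed point where $F'\le\lambda_1$ and $\partial_q\Phi\le\lambda_1$.

### 6.1 A Distance between Path Laws

Let $g$ be a function of finitely many spins of a path, and let $\partial_tg$ be half the difference of its values at $\sigma(t)=\pm1$. Define
$$
|g|_1=\sum_t\|\partial_tg\|_\infty,\qquad|g|_2=\sum_{s<t}\|\partial_s\partial_tg\|_\infty.
$$
Let $g^\circ$ be $g$ without the constant and linear terms of its multilinear expansion. A function with zero mean under the uniform law is bounded by its norm $|\cdot|_1$, as one sees by averaging out one spin at a time. Applying this to $g^\circ$ and to $\partial_tg^\circ$ gives
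$$
\|g^\circ\|_\infty\le|g^\circ|_1\le2|g|_2.
$$

Let $\nu$ be the law $\mu$ advanced by any number of time steps, and put $\Delta=\mu-\nu$. Define
$$
d_1(n)=\sup_{t\ge n}|\Delta(\sigma(t))|,\qquad d_2(n)=\sup|\Delta(g^\circ)|.
$$
The second supremum runs over functions of the times $\ge n$ with $|g|_2\le1$. We have $d_1\le2$ and $d_2\le4$. Any function $\psi$ of the times $\ge n$ satisfies
$$
|\Delta(\psi)|\le|\psi|_1d_1(n)+|\psi|_2d_2(n). \tag{17}
$$

We estimate $\Delta(g)$ for the test functions $g=\sigma(t)$ and $g=g^\circ$, which satisfy $|g|_1\le2$ and $|g|_2\le1$. To do so we condition on the cluster of sites joined to the root by symmetric edges, and interpolate linearly between the input laws $\nu$ and $\mu$.

Since the number of directed inputs is Poissonian, the derivative along the interpolation is $c(1-\epsilon)\sum_v\Delta(\psi_v)$. Here $v$ runs over the cluster, and $\psi_v(y)$ is the mean of $g$ when $v$ receives one additional input with path $y$.

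### 6.2 A Root without Symmetric Edges

Let $h(t)$ be the field from the other inputs, and put
$$
\eta_t=\tfrac12\big[\tanh\beta(h(t)+1)-\tanh\beta(h(t)-1)\big]\in[0,1].
$$
Given all inputs, the spins of the root at different times are independent. The mean at time $t+1$ is affine in $y(t)$, with slope $\pm\eta_t$. By multilinearity,
$$
\|\partial_t\psi\|_\infty\le\|\partial_{t+1}g\|_\infty,\qquad
\|\partial_s\partial_t\psi\|_\infty\le\mathbb E[\eta_s\eta_t]\,\|\partial_{s+1}\partial_{t+1}g\|_\infty.
$$
Up to $O(\epsilon)$, we have $c\rho\,\mathbb E\eta_t=F'$ and $c\,\mathbb E[\eta_s\eta_t]=\partial_q\Phi$, evaluated at the interpolated moments. We increase $\lambda_1<1$ slightly to absorb this error.

For $n>t_0$, this case contributes at most $\lambda_1d_1(n-1)$ to $d_1(n)$. By (17), it contributes at most $\lambda_1d_2(n-1)+2c\,d_1(n-1)$ to $d_2(n)$.

### 6.3 Larger Clusters

The cluster has $k\ge2$ sites with probability
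$$
e^{-c\epsilon k}\frac{(c\epsilon k)^{k-1}}{k!}\le(ec\epsilon)^{k-1}.
$$
Given the directed inputs, it evolves as a Markov chain. The internal fields and the additional input have total absolute value at most $2k$. The transition probabilities are therefore at least $p=e^{-4\beta k}$ times those with these fields removed.

So, independently at each step and with probability $p$, the cluster *regenerates*: its new state depends neither on its old state nor on $y$.

Reset the cluster to a fixed state at time $\lfloor n/2\rfloor$. This changes $\Delta(g)$ by at most $8(1-p)^{n/2}$. After the reset, the path of the root is generated from the inputs in the same way for $\mu$ and $\nu$, and uses only the times $\geq\lfloor n/2\rfloor$.

The regenerations divide time into blocks. Let $L_t$ be the length of the block containing $t$, so that $\mathbb EL_t^2\le6/p^2$. Fix all randomness except $y$, and let $\tilde g(y)$ be the resulting value of $g$. The spin $y(s)$ affects only its own block. Treating separately the pairs of times in different blocks and in the same block, we find
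$$
|\tilde g|_1\le\sum_tL_t\|\partial_tg\|_\infty,\qquad
|\tilde g|_2\le\sum_{t<t'}L_tL_{t'}\|\partial_t\partial_{t'}g\|_\infty+\sum_tL_t^2\|\partial_tg\|_\infty.
$$
Averaging gives $|\psi_v|_1,|\psi_v|_2\le18/p^2$. A cluster of size $k$ thus contributes to each of $d_1(n)$ and $d_2(n)$ at most
$$
18ck\,p^{-2}\,(d_1+d_2)(\lfloor n/2\rfloor)+8(1-p)^{n/2}. \tag{18}
$$

### 6.4 The Stationary State

Fix $\alpha>0$. We have $(1-p)^{n/2}\le K_\alpha(pn)^{-\alpha}$, so the average of (18) over $k$ converges for small $\epsilon$. Put $V=Md_1+d_2$, with $M\geq1$ so large that $\lambda_2=\lambda_1+2c/M<1$. For large $n$,
$$
V(n)\le\lambda_2V(n-1)+K\epsilon\,V(\lfloor n/2\rfloor)+Kn^{-\alpha}, \tag{19}
$$
with $K$ independent of $\epsilon$ and of the time shift. If $\lambda_2+3^\alpha K\epsilon<1$, induction gives $V(n)=O(n^{-\alpha})$, uniformly in the shift. By (17), every shifted moment is then a Cauchy sequence.

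**Result 3.** *Fix $c>0$, $\rho\in[0,1]$, $0<\beta<\infty$ and $\alpha>0$. Suppose that $F'(0)<1$, or that $F'(0)>1$ and $m_0>0$. For all sufficiently small $\epsilon$, the averaged cavity equations converge to a stationary path law, with an error $O(t^{-\alpha})$ in each moment. The stationary magnetisation is $m^*+O(\epsilon)$.*

The same proof compares two admissible values of $m_0$, and shows that they give the same limit. For $F'(0)<1$ we may compare with $m_0=0$, so the stationary magnetisation is exactly zero. For $F'(0)>1$ it is positive.

## 7. Conclusion

We have extended the exact stationary solution of the dynamical cavity equations from fully asymmetric to partially asymmetric graphs. Up to a fixed fraction of symmetric edges, the unmagnetised solution is a convergent series at every temperature, and it has no spin glass order. Its ferromagnetic instability obeys an exact renewal equation. On Poissonian graphs with few symmetric edges, the equations converge in the ferromagnetic phase as well.

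The results have limits. The constant $1/500$ is not optimised, and it confines the symmetric edges in Result 1 to sites of large degree. Result 2 concerns linear stability only. Result 3 excludes zero temperature and the critical line, and its range of $\epsilon$ is not explicit. The true critical fraction of symmetric edges, and the exchange of the limits of long time and large size, are not determined here.

## Appendix A. The Fourier Coefficients

Let $h$ be a sum of $k\geq2$ independent fair signs, and let $f=\tanh\beta h$. Put $W_r=\binom kr\phi_i(r)^2$. Parseval's identity gives $\sum_rW_r=\mathbb Ef^2\le1$.

We first show that $W_r\le3/4$ for every $r$. We have
$$
W_1=(\mathbb E|fh|)^2/k\le(\mathbb E|h|)^2/k.
$$
The last ratio equals $1/2$ at $k=2$ and $3/4$ at $k=3$. Going from odd $k$ to $k+2$ multiplies it by $k(k+2)/(k+1)^2<1$. Going from odd $k$ to $k+1$ leaves $\mathbb E|h|$ unchanged. Hence $W_1\le3/4$.

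Since $|f|$ is nondecreasing in $|h|$, we have $\mathbb E|fh|\ge\mathbb E|f|\,\mathbb E|h|\geq\mathbb Ef^2\,\mathbb E|h|$. Hölder's inequality gives $(\mathbb E|h|)^2\ge(\mathbb Eh^2)^3/\mathbb Eh^4\ge k/3$. So, for $r\ge3$,
$$
W_r\le\mathbb Ef^2-(\mathbb Ef^2)^2/3\le2/3.
$$

With $\binom kr\ge(k/r)^r$ we obtain $|\phi_i(r)|\le\sqrt{3/4}\,(r/k)^{r/2}$. Concavity of the logarithm gives
$$
\log\frac{(2p+1)^{p+1/2}}{(2p-1)^{p-1/2}}=\frac12\int_{2p-1}^{2p+1}(1+\log y)\,dy\le1+\log 2p.
$$
Therefore $(2p+1)^{p+1/2}\le e^p(2p)!!$, and (5) follows.

For section 5, let $k=D$, $Z=h/\sqrt D$ and $\beta\sqrt D\ge1$. We use $\tanh y\ge y/(1+y^2/3)$ for $y\ge0$, the Cauchy–Schwarz inequality and $\mathbb EZ^4\le3$:
$$
\sqrt W\ge\mathbb E\frac{Z^2}{1+Z^2/3}\ge\frac{(\mathbb EZ^2)^2}{\mathbb EZ^2+\mathbb EZ^4/3}\ge\frac12.
$$
Thus $D^{-1/2}\le2\phi$. For $p\geq1$,
$$
|\phi_i(2p+1)|\le e^p(2p)!!\,(2\phi)^{2p+1}\le(2p)!!\,(8e)^p\phi^{2p+1}.
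$$

## Appendix B. The Fully Asymmetric Poissonian Graph

Let $(h,h')$ be a sum of ${\rm Poisson}(c)$ independent pairs of signs, with means $\rho m,\rho m'$ and with $q$ the mean of their product. For $f(h)=\tanh\beta h$ we have
$$
F(m)=\mathbb Ef(h),\qquad\Phi(m,m',q)=\mathbb E[f(h)f(h')].
$$
Both functions are smooth. Put $\nabla f(h)=[f(h+1)-f(h-1)]/2$. Differentiating the Poisson intensities gives
$$
F'=c\rho\,\mathbb E\nabla f(h),\qquad F''=(c\rho)^2\,\mathbb E\nabla^2f(h),\qquad \partial_q\Phi=c\,\mathbb E[\nabla f(h)\nabla f(h')].
$$

The function $\nabla^2f$ is odd, and negative at positive integers. For $\rho m>0$, each positive value of $h$ is more probable than its negative. So for $\rho>0$ the odd function $F$ is increasing and strictly concave on $[0,1]$, with $F(1)<1$. For $\rho=0$ it vanishes.

If $F'(0)<1$, all orbits converge to $m^*=0$. If $F'(0)>1$, all orbits with $m_0>0$ converge to the unique positive fixed point $m^*$. In both cases $0\le F'(m^*)<1$.

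Put $\bar m=\rho m^*$ and $\xi=(q-\bar m^2)/(1-\bar m^2)$, which lies in $[-1,1]$. At a fixed number of inputs we expand $f$ in products of centred, normalised spins. Averaging over the number of inputs gives
$$
\Phi(m^*,m^*,q)=\sum_{r\geq0}A_r\xi^r,
$$
with $A_r\ge0$, $A_0\ge(m^*)^2\ge\bar m^2$ and $A\equiv\sum_rA_r=\mathbb Ef^2<1$.

There is therefore a fixed point $q^*\in[\bar m^2,1)$, with corresponding value $\xi_*\ge0$. For $|\xi|\le1$,
$$
|\xi^r-\xi_*^r|\le|\xi-\xi_*|\,\frac{1-\xi_*^r}{1-\xi_*}.
$$
Summing over $r$ gives
$$
|\Phi(m^*,m^*,q)-q^*|\le\frac{A-q^*}{1-q^*}\,|q-q^*|.
$$
The prefactor is less than one. Thus $q^*$ attracts every initial correlation, and $\partial_q\Phi<1$ at the fixed point. Since $F$ and $\Phi$ are Lipschitz, errors $O(\epsilon)$ in the recursions leave the orbits eventually within $O(\epsilon)$ of $(m^*,q^*)$, uniformly over pairs of distinct times.
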